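# A short proof of the Li–Lin–Xu total curvature estimate, for all Hadamard manifolds of bounded curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Lin and Xu proved that a closed hypersurface $M^n$ of diameter at most $D$ in a simply connected symmetric space with curvature $-\kappa^2\le K\le 0$ satisfies $\int_M|GK|\ge e^{-n(n+1)\kappa D}|\mathbb S^n|$. We give a one-page proof from the Rauch and Hessian comparison theorems. It does not use symmetry, and it improves the exponent $n(n+1)$ to $2n$.

## 1. Introduction

Let $N$ be a Hadamard manifold of dimension $n+1\ge2$, that is, a complete simply connected Riemannian manifold with sectional curvature $K\le0$. Let $M\subset N$ be a closed embedded hypersurface of class $C^2$. Since $N$ is diffeomorphic to $\mathbb R^{n+1}$, $M$ has a unit normal field $\nu$. The shape operator is $AX=\nabla_X\nu$, and the Gauss–Kronecker curvature is $GK=\det A$. We write $|\mathbb S^n|$ for the area of the unit $n$-sphere. Throughout, $\kappa\ge0$.

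### Known results

In Euclidean space, Chern and Lashof [CL] proved that $\int_M|GK|\ge|\mathbb S^n|$. Whether this sharp bound holds in every Hadamard manifold is a long-standing problem [WS], [BGS, p. 66]. For convex $M$ it is known in several cases, including the following:

- $\dim N\le3$, by the Gauss–Bonnet theorem;
- $N$ is hyperbolic space (Borbély [Bo2]) or, more generally, has constant curvature near $M$ (Ghomi–Stavroulakis [GSt]);
- $N$ has nullity at least $\dim N-3$ (Ghomi [G1]);
- $-b^2\le K\le-a^2<0$, and either $\operatorname{diam}M\le\delta_n a/b^2$ for a dimensional constant $\delta_n$, or $\dim N\in\{4,5\}$ and the pinching is tight enough (Ghomi [G2]).

The sharp bound implies the Euclidean isoperimetric inequality in $N$ [GSp]. Proofs of that inequality have recently appeared in dimensions 3 to 9 [CGW] and in all dimensions [OA]. To my knowledge they give no lower bound for $\int_M|GK|$.

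These results do not cover general symmetric spaces. For those, the best estimate I know is the following.

**Theorem A** (Li–Lin–Xu [LLX, Theorem 1.1]). *If $N$ is a simply connected symmetric space with $-\kappa^2\le K\le0$, and $M$ has diameter at most $D$ in $N$, then*
$$\int_M|GK|\ \ge\ e^{-n(n+1)\kappa D}\,|\mathbb S^n|.$$

The only previous proof I know is the original one, which builds a Gauss map from Busemann functions. To show that this map is Lipschitz, it uses the decomposition of $N$ into irreducible factors, restricted roots, a Lie-theoretic formula for the Hessian of a Busemann function, an operator inequality of Araki, and a Gronwall argument. It then applies Rademacher's theorem and the area formula.

### What is new

**Theorem B.** *Let $N^{n+1}$ be any Hadamard manifold with $-\kappa^2\le K\le0$. Let $M$ be a closed embedded $C^2$ hypersurface contained in a closed ball of radius $D$, and put $c=\cosh\kappa D$. Then*
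$$\int_M|GK|\ \ge\ \frac{|\mathbb S^n|}{(2c-1)\,c^{2n-1}}\ \ge\ e^{-2n\kappa D}\,|\mathbb S^n|.$$

Theorem B contains Theorem A. Indeed, a set of diameter at most $D$ lies in the closed ball of radius $D$ about any of its points, and $2n\le n(n+1)$ for all $n\ge1$.

The proof uses no Lie theory, no Busemann functions and no regularity argument. The idea is to replace Euclidean height functions by
$$f_p=\tfrac12 d(p,\cdot)^2-\tfrac\lambda2\,d(o,\cdot)^2,$$
where $o$ is the centre of the ball and $p$ ranges over the ball. In Euclidean space, with $\lambda=1$, these functions are affine. In $N$, a suitable $\lambda\le1$ makes them convex on the ball, and this is enough to run the Chern–Lashof argument at their maximum points.

The remaining ingredients are known. Comparing determinants at the maximum of a convex function is also a step in [LLX], which builds on [CL] and [Bo1]. The contact set and the map $\Phi$ below follow the Riemannian Alexandrov–Bakelman–Pucci method of Cabré [Ca] and its version for submanifolds due to Brendle [Br]. The factorization of the Jacobian is familiar from [Ca] and [CMS]. Koike [Ko] used squared distance functions to prove theorems of Chern–Lashof type in symmetric spaces.

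## 2. Textbook facts

Assume $-\kappa^2\le K\le0$. Each $\exp_x:T_xN\to N$ is a diffeomorphism. Denote its inverse by $\log_x$; then $\log_xp$ is smooth in $(x,p)$. The function $h_p=\frac12d(p,\cdot)^2$ is smooth, and
$$\nabla h_p(x)=-\log_xp .$$
Let $J(x,p)$ be the absolute value of the Jacobian determinant of $\exp_x$ at $\log_xp$.

We use two standard comparison theorems; see [CE, Chapter 1] and [Pe, Chapter 6]. Here $r=d(x,p)$, and quotients such as $\sinh s/s$ are read as $1$ at $s=0$.

**Hessian comparison.** As symmetric operators on $T_xN$,
$$I\ \le\ \nabla^2h_p(x)\ \le\ \frac{\kappa r}{\tanh\kappa r}\,I .$$

**Rauch comparison.** The map $\log_x:N\to T_xN$ is $1$-Lipschitz, and
$$1\ \le\ J(x,p)\ \le\ \Big(\frac{\sinh\kappa r}{\kappa r}\Big)^{n}.$$
The exponent is $n$ because $\exp_x$ preserves length in the radial direction. Since $J\ge1$, a ball of radius $D$ has volume at least $|\mathbb S^n|D^{n+1}/(n+1)$.

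Both upper bounds are nondecreasing in $r$.

We also use the change of variables inequality $\operatorname{vol}\Phi(C)\le\int_C|\det d\Phi|$. It holds for any $C^1$ map $\Phi$ between Riemannian manifolds of equal dimension and any closed set $C$ in its domain.

## 3. Proof of Theorem B

Let $B\supset M$ be the closed ball of radius $D$, and let $o$ be its centre. Put
$$s=\kappa D,\qquad \lambda=\frac{\tanh s}{s}\in(0,1],\qquad T=(2-\lambda)D,\qquad f_p=h_p-\lambda h_o .$$
Thus $\nabla f_p(x)=\lambda\log_xo-\log_xp$. For all $x,p\in B$, the comparison theorems give
$$\nabla^2f_p(x)\ \ge\ \Big(1-\lambda\,\frac{s}{\tanh s}\Big)I\ =\ 0, \tag{1}$$
$$|\nabla f_p(x)|\ \le\ |\log_xo-\log_xp|+(1-\lambda)|\log_xo|\ \le\ D+(1-\lambda)D\ =\ T, \tag{2}$$
$$J(x,p)\ \le\ \Big(\frac{\sinh 2s}{2s}\Big)^n\ =\ (\lambda c^2)^n. \tag{3}$$

**Step 1: the contact set.** Define a $C^1$ map $\Phi:M\times\mathbb R\to N$ by
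$$\Phi(x,t)=\exp_x\big(\lambda\log_xo-t\nu(x)\big).$$
By construction,
$$p=\Phi(x,t)\iff\nabla f_p(x)=t\nu(x). \tag{4}$$

Let $C$ be the closed set of pairs $(x,t)$ such that $p=\Phi(x,t)$ lies in $B$ and $f_p|_M$ attains its maximum at $x$. For every $p\in B$, the function $f_p|_M$ has a maximum point, and there $\nabla f_p$ is normal to $M$. So (4) gives $\Phi(C)=B$.

Fix $(x,t)\in C$ and put $p=\Phi(x,t)$. By (2) and (4), $|t|\le T$. Let $Q$ be the symmetric operator on $T_xM$ that sends $X$ to the tangential part of $\nabla_X\nabla f_p$. Then $Q\ge0$ by (1). The Hessian of $f_p|_M$ at $x$ is $Q-\langle\nabla f_p,\nu\rangle A=Q-tA$, and it is nonpositive because $x$ is a maximum point. Hence
$$0\ \le\ tA-Q\ \le\ tA. \tag{5}$$

**Step 2: the Jacobian.** Covariantly differentiate the identity $\nabla f_p(x)=t\nu(x)$, where $p=\Phi(x,t)$, in a direction $(X,a)\in T_xM\oplus\mathbb R$. The left side depends on $p$ only through the term $-\log_xp$, so
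$$\nabla_X\nabla f_p-(d\log_x)_p\big(d\Phi(X,a)\big)=tAX+a\nu .$$
Therefore the linear map $-(d\log_x)_p\circ d\Phi$ from $T_xM\oplus\mathbb R$ to $T_xM\oplus\mathbb R\nu$ has block form
$$\begin{pmatrix}tA-Q&0\\ *&1\end{pmatrix}.$$
We have $|\det(d\log_x)_p|=1/J(x,p)$, and the determinant is monotone on positive semidefinite operators. So (3) and (5) give, on $C$,
$$|\det d\Phi|\ =\ J(x,p)\det(tA-Q)\ \le\ (\lambda c^2)^n\,|t|^n\,|GK(x)|. \tag{6}$$

**Step 3: integration.** If $GK(x)\ne0$, then $tA\ge0$ cannot hold at $x$ for both a positive and a negative $t$. By (5), the set $\{t:(x,t)\in C\}$ then lies in $[0,T]$ or in $[-T,0]$. If $GK(x)=0$, the right side of (6) vanishes. Hence, by Fubini's theorem,
$$\frac{D^{n+1}}{n+1}\,|\mathbb S^n|\ \le\ \operatorname{vol}B\ \le\ \int_C|\det d\Phi|\ \le\ (\lambda c^2)^n\,\frac{T^{n+1}}{n+1}\int_M|GK| .$$

Now $T=(2-\lambda)D$, $\ \lambda(2-\lambda)\le1$, and $\lambda c=\sinh s/s\ge1$. It follows that
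$$|\mathbb S^n|\ \le\ (2-\lambda)\,c^{2n}\int_M|GK|\ \le\ (2c-1)\,c^{2n-1}\int_M|GK| .$$
This is the first inequality of the theorem. The second follows from
$$c\ \le\ 2c-1\ =\ e^s+e^{-s}-1\ \le\ e^s. \qquad\blacksquare$$

## 4. Remarks

**1. The loss is quadratic in $\kappa D$.** Since $2c-1\le c^2$ and $\cosh s\le e^{s^2/2}$, Theorem B also gives
$$\int_M|GK|\ \ge\ \frac{|\mathbb S^n|}{\cosh^{2n+1}(\kappa D)}\ \ge\ e^{-(n+\frac12)\kappa^2D^2}\,|\mathbb S^n| .$$
In Theorem A the loss is linear in $\kappa D$ as $\kappa D\to0$. For $\kappa=0$ we have $\Phi(x,t)=o-t\nu(x)$, and the proof reduces to the classical Gauss map argument with its sharp constant. For $\kappa>0$ it does not give the conjectured sharp bound $|\mathbb S^n|$.

**2. A Willmore-type inequality.** In Step 3, only pairs $(x,t)\in C$ with $t\neq0$ and $GK(x)\ne0$ contribute. At such points $A$ is definite, by (5). So Theorem B holds with the integral restricted to the set where $A$ is definite. On that set $|GK|\le|H/n|^n$ by the arithmetic–geometric mean inequality, where $H=\operatorname{tr}A$. Thus, under the hypotheses of Theorem B,
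$$\int_M|H/n|^n\ \ge\ e^{-2n\kappa D}\,|\mathbb S^n| ,$$
which extends and improves the Willmore-type inequality in [LLX].

## References

[BGS] W. Ballmann, M. Gromov, V. Schroeder, *Manifolds of Nonpositive Curvature*, Progr. Math. 61, Birkhäuser, 1985.

[Bo1] A. Borbély, On the total curvature of hypersurfaces in negatively curved Riemannian manifolds, *Publ. Math. Debrecen* 59 (2001), 17–23.

[Bo2] A. Borbély, On the total curvature of convex hypersurfaces in hyperbolic spaces, *Proc. Amer. Math. Soc.* 130 (2002), 849–854.

[Br] S. Brendle, Sobolev inequalities in manifolds with nonnegative curvature, *Comm. Pure Appl. Math.* 76 (2023), 2192–2218.

[Ca] X. Cabré, Nondivergent elliptic equations on manifolds with nonnegative curvature, *Comm. Pure Appl. Math.* 50 (1997), 623–665.

[CE] J. Cheeger, D. Ebin, *Comparison Theorems in Riemannian Geometry*, North-Holland, 1975.

[CGW] S. Chen, M. Ghomi, P. Wang, The isoperimetric inequality and CMC hypersurfaces in Cartan–Hadamard manifolds, arXiv:2609.20517.

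[CL] S.-S. Chern, R. K. Lashof, On the total curvature of immersed manifolds, *Amer. J. Math.* 79 (1957), 306–318.

[CMS] D. Cordero-Erausquin, R. McCann, M. Schmuckenschläger, A Riemannian interpolation inequality à la Borell, Brascamp and Lieb, *Invent. Math.* 146 (2001), 219–257.

[G1] M. Ghomi, Isoperimetric and total curvature inequalities in Cartan–Hadamard manifolds with nullity, arXiv:2605.24638.

[G2] M. Ghomi, Total curvature and isoperimetric inequalities in pinched Cartan–Hadamard manifolds, arXiv:2608.12020.

[GSp] M. Ghomi, J. Spruck, Total curvature and the isoperimetric inequality in Cartan–Hadamard manifolds, *J. Geom. Anal.* 32 (2022), Paper No. 50.

[GSt] M. Ghomi, J. I. Stavroulakis, Total curvature of convex hypersurfaces in Cartan–Hadamard manifolds, arXiv:2601.13280.

[Ko] N. Koike, Theorems of Gauss–Bonnet and Chern–Lashof types in a simply connected symmetric space of non-positive curvature, *Tokyo J. Math.* 26 (2003), 527–539.

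[LLX] J. Li, Z. Lin, L. Xu, A total curvature estimate of closed hypersurfaces in non-positively curved symmetric spaces, arXiv:2501.17146.

[OA] OpenAI, Generalized Cartan–Hadamard isoperimetry and Euclidean equality rigidity, preprint, September 2026, github.com/openai/math.

[Pe] P. Petersen, *Riemannian Geometry*, 3rd ed., Grad. Texts in Math. 171, Springer, 2016.

[WS] T. J. Willmore, B. A. Saleemi, The total absolute curvature of immersed manifolds, *J. London Math. Soc.* 41 (1966), 153–160.
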